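# A hook length formula for lozenge tilings and stacks of cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lozenge tilings of a simply connected region correspond to the stacks of unit cubes in a certain solid. We attach a three dimensional hook length $h(c)$ to each cube $c$ of this solid. For all polygons with angles $120^\circ$ and $300^\circ$ that have as many collinear sides as possible, we prove that the stacks are counted by volume by $\prod_c (1-q^{h(c)+1})/(1-q^{h(c)})$. This single formula covers MacMahon's boxes, dented semihexagons, the doubly-intruded hexagons of Ciucu and Lai, and Lai's two families of dented hexagons. The main new tool holds with no collinearity assumption: it expresses the generating function of the hook lengths as the trace of a commutator. We also list all collinearity patterns that can occur, and we show that a conjecture of Ciucu and Lai on hexagons with two slits is false.

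## 1. Introduction

MacMahon's generating function [Mac] for plane partitions in an $a\times b\times c$ box can be written as

$$\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{1-q^{i+j+k-1}}{1-q^{i+j+k-2}}. \tag{1.1}$$

Few other solids arising from lozenge tilings are known to have a product formula. The principal ones come from dented semihexagons [CLP], hexagons with a shamrock [L1] or three bowties [L2] removed along the boundary, and the doubly-intruded hexagons of Ciucu and Lai [CL]. The last three formulas are long quotients of hyperfactorials. Each was proved by its own induction, and none can be read off from the solid. Lai [L3, Problems 1 and 2] asked for more such solids and for a characterization of them.

The number $i+j+k-2$ in (1.1) is usually viewed as the height of a cube. It is also a hook length, since it counts the cube together with the cubes behind it in the three coordinate directions. We show that with this reading, (1.1) holds unchanged for all the solids just mentioned, and for others as well. The hypothesis is one equation on the numbers of collinear sides. We do not prove that this equation is necessary.

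Several ideas come from earlier work.

- Hooks in higher dimensional diagrams appear in the inequalities of Pak, Petrov and Sokolov [PPS].
- Our equation is Katz's condition for rigidity of a local system [Ka]. It also occurs for rigid honeycombs [AB].
- The degree of a polygon was introduced by Kenyon and Okounkov [KO]. Okounkov [Ok] studied the $q$-weighted Kasteleyn matrix as a map of modules.
- Section 4 is an elementary version of Klyachko's description of toric bundles [Kl] and of the coherent-constructible correspondence [FLTZ]. For links between such bundles and tilings, see [BK, CN].
- The recurrence of Section 6 is akin to the shuffling theorems of [LR, By, BL].
- The construction in Section 8 is Katz's middle convolution, in the matrix form of Dettweiler and Reiter [DR].

## 2. Statement of results

By a *polygon* we mean a finite set $R$ of unit triangles of the triangular lattice with two properties:

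1. gluing the triangles along all shared edges gives a closed disc;
2. every corner of this disc has interior angle $120^\circ$ or $300^\circ$.

Two $120^\circ$ corners may occupy the same lattice point, as happens between two lobes of a fern in [CL]. We regard them as different points of $R$.

The sides of a polygon cycle through the three lattice directions, so there are $3d$ of them for some $d$. Let $m_\ell$ be the number of sides on the lattice line $\ell$. We will see that $\sum_\ell m_\ell^2\le d^2+2$. We call $R$ *rigid* if

$$\sum_\ell m_\ell^2=d^2+2. \tag{2.1}$$

Suppose that $R$ can be tiled. Its tilings lift to stepped surfaces in $\mathbb R^3$ with a common boundary. There is a lowest and a highest surface, and every surface is obtained from the lowest by adding unit cubes one at a time [Th]. The *solid* $B(R)$ is the set of unit cubes between the two extreme surfaces. Put $M_q(R)=\sum q^{|\pi|}$, where the sum is over all tilings and $|\pi|$ is the number of cubes of $B(R)$ below the surface.

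The *hook* of a cube $c\in B(R)$ consists of $c$ and of the three maximal unbroken rows of cubes of $B(R)$ that leave $c$ in the negative coordinate directions. Its size is $h(c)$. Using the positive directions instead, we obtain $h^*(c)$.

**Theorem 2.1.** *For every rigid polygon $R$ that can be tiled,*

$$M_q(R)=\prod_{c\in B(R)}\frac{1-q^{h(c)+1}}{1-q^{h(c)}}=\prod_{c\in B(R)}\frac{1-q^{h^*(c)+1}}{1-q^{h^*(c)}}. \tag{2.2}$$

A hexagon is rigid with $d=2$, and (2.2) becomes (1.1). Consider next a doubly-intruded hexagon with positive parameters and $d-2$ lobes in all. It has $d-2$ sides on the axis of the ferns, $d-2$ other lines with two sides each, and six lines with one side. Since $(d-2)^2+4(d-2)+6=d^2+2$, it is rigid. Thus the products $\Phi^q$ and $\Psi^q$ of [CL] are the hook products of the augmented boxes described there.

Let $e_1,e_2,e_3$ be the unit vectors in the polar directions $0^\circ,120^\circ,240^\circ$. For the point $x_1e_1+x_2e_2+x_3e_3$ put $X_i=x_{i+1}-x_{i+2}$, with indices modulo 3. The lattice lines parallel to $e_i$ are given by $X_i\in\mathbb Z$. The *pattern* of $R$ consists of three compositions of $d$: the nonzero numbers $m_\ell$ in each direction, listed by increasing $X_i$.

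**Theorem 2.2.** *Up to permuting the three compositions and reversing all of them, the pattern of a rigid polygon is one of the following.*

(a) *One composition is $(d-1,1)$ or $(1,d-2,1)$.*

(b) $(1,3,2),\ (1,3,1,1),\ (1,3,1,1)$.

(c) $(1,2,1,1),\ (1,2,1,1),\ (3,2)$ *or* $(1,3,1,1),\ (1,3,1,1),\ (3,1,2)$.

(d) *We have $5\le d\le 8$. Exactly $d-5$ compositions equal $(1,d-4,1,2)$, and the others equal $(1,d-3,2)$.*

Dented semihexagons (with their forced lozenges removed) and doubly-intruded hexagons have patterns of type (a). The regions of [L1] have pattern (b), and those of [L2] have pattern (d) with $d=8$. I have not seen the regions of type (c) in the literature.

**Example 2.3.** Take the hexagon with sides $3,5,3,2,6,2$, clockwise from the northwest side. Remove the unit triangles along the middle edge of the top side and along the second and fifth edges of the bottom side. This polygon has the first pattern in (c). Its solid has 24 cubes, and the hook lengths $1,\dots,7$ occur $4,5,5,5,3,1,1$ times. With $[n]=(1-q^n)/(1-q)$, formula (2.2) gives $M_q=[5]^2[6]^2[8]/[2]$, so there are 3600 tilings. Counting non-intersecting paths confirms this:

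$$\det\begin{pmatrix}10&5&0&0\\5&10&5&1\\1&5&10&5\\0&0&5&10\end{pmatrix}=3600.$$

**Remark 2.4.** Formula (2.2) implies that $h$ and $h^*$ have the same distribution on $B(R)$. It also shows that the volume of a uniformly random stack has variance $\frac1{12}\sum_c(2h(c)+1)$. This is one twelfth of the sum of the squared lengths of all maximal rows of the solid.

Sections 3 and 4 set up the tools, and Section 5 proves Theorem 2.2. In Section 6 we derive a recurrence for $M_q(R)$. In Section 7 we express the hook lengths through a trace, and in Section 8 we show that this trace obeys a matching recurrence. The last two sections treat the conjecture on slits and some open problems.

## 3. Three dimensional interpretation

Fix a tiling, and let $x_1,x_2,x_3:R\to\mathbb R$ be the coordinates of its lift. Traverse the boundary counterclockwise. Let $\partial^+$ be the union of the sides traversed in the directions $e_i$; these are the sides that border up-pointing triangles of $R$. The other sides form $\partial^-$. The components of $\partial^+$ are called *arcs*.

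A *ribbon of family $i$* is a maximal path of lozenges glued along edges parallel to $e_i$. We identify it with its midline. It has one end on $\partial^+$, called its *foot*, and one on $\partial^-$. It cuts $R$ into an *upper* and a *lower half*, the upper half being the one that we enter when $x_i$ increases. The ends of the ribbons do not depend on the tiling.

Ribbons of the same family are disjoint. Towards its foot, a ribbon of family $i$ makes steps $-e_{i+1}$ and $+e_{i+2}$. This has two consequences.

**(R1)** The functions $X_j$ with $j\ne i$ weakly increase towards the foot.

**(R2)** Two ribbons cross at most once. If $a$, of family $i$, crosses $b$, of family $i+1$, then the foot of $a$ is in the lower half of $b$, and the foot of $b$ is in the upper half of $a$.

**Lemma 3.1.** *The cubes of $B(R)$ correspond bijectively to the triples of pairwise crossing ribbons. The cubes whose triples contain two given crossing ribbons, if there are any, form one maximal row.*

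*Proof.* By (R2), the triangle formed by three pairwise crossing ribbons lies either in all three lower halves or in all three upper halves. Adding a cube changes one triangle from lower to upper type. This triangle belongs to the three ribbons through the flipped hexagon, and no other triangle changes type.

Suppose that a tiling has a triangle of upper type, and choose a minimal one. A ribbon entering it would cut off a smaller triangle of upper type. So the triangle consists of three mutually adjacent lozenges, and a cube can be removed. Hence all triangles are of lower type in the lowest tiling. Likewise, all are of upper type in the highest. Passing from the one to the other therefore flips each triple exactly once.

Finally, the lozenge at which two given ribbons cross moves exactly when a cube is placed on it. It then moves to the opposite face of that cube. ∎

## 4. Preliminaries: the three flags of a polygon

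For $Z\subseteq R$ write $\mathcal H^k(Z)=H^k(Z,Z\cap\partial^+;\mathbb Q)$, and put $V=\mathcal H^1(R)$. For $a\in\mathbb Z$ and $0<\theta<1$ let

$$P_i^a=R\cap\{X_i\ge a+\theta\},\qquad W_i^a=\mathcal H^1(P_i^a),\qquad F_i^a=\ker(V\to W_i^a).$$

These spaces do not depend on $\theta$, and $F_i^a$ increases with $a$. Let $f_i(a)$ be the number of sides parallel to $e_i$ on which $X_i\le a$.

For $\mathbf a\in\mathbb Z^3$ we put $f(\mathbf a)=(f_1(a_1),f_2(a_2),f_3(a_3))$ and $T_{\mathbf a}=\bigcap_iP_i^{a_i}$. We omit the superscripts $a_i$ when $\mathbf a$ is fixed. The sum of the entries of a triple is denoted by $|\cdot|$, and the standard basis of $\mathbb Z^3$ by $\epsilon_1,\epsilon_2,\epsilon_3$.

**Lemma 4.1.** *We have $W_i^a=V/F_i^a$ and $\dim F_i^a=f_i(a)$. In particular $\dim V=d$. If $\mathcal H^1(T_{\mathbf a})=0$, then $V\to\bigoplus_iW_i$ is injective, and its cokernel $C_{\mathbf a}$ fits into an exact sequence*

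$$0\to\mathcal H^0(T_{\mathbf a})\to C_{\mathbf a}\to\bigoplus_{i<j}V/(F_i+F_j)\to0. \tag{4.1}$$

*This sequence is compatible with increasing $\mathbf a$.*

*Proof.* Since there are no $60^\circ$ corners, each down-pointing triangle of $R$ has a neighbor in $R$ across a slanted edge. So from any point we can reach $\partial^+$ by a path on which $X_2$ and $X_3$ weakly increase. Similarly, we can reach $\partial^-$ by a path on which they weakly decrease. The same holds for the other pairs of indices.

Let $Z$ be $P_i$, $P_i\cap P_j$ or $P_i\cup P_j$. Then every component of $Z$ meets $\partial^+$, so $\mathcal H^0(Z)=0$. Every component of $R\setminus Z$ meets $\partial^-$, so $H^2(R,Z\cup\partial^+)=0$, and $V\to\mathcal H^1(Z)$ is onto.

The Mayer–Vietoris sequence now gives $\mathcal H^1(P_i\cap P_j)=V/(F_i+F_j)$. We use the last assertion of the lemma only when $P_1,P_2,P_3$ cover $R$, that is, when $|\mathbf a|+3\theta<0$, and we take this as part of its hypothesis. The Mayer–Vietoris spectral sequence of this cover has only the terms $\mathcal H^0(T_{\mathbf a})$ and $\bigoplus W_i\to\bigoplus V/(F_i+F_j)$. It converges to $V$, placed in degree one. This gives the injectivity and (4.1).

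The dimension of $W_1^a$ is the number of components of $\partial^+\cap P_1^a$ minus the number of components of $P_1^a$. Lower the horizontal line that bounds $P_1^a$, and consider what happens when it passes a corner or a side.

- At a corner between two slanted sides, either nothing changes, or two components and two arcs merge.
- At a horizontal side in $\partial^+$, one new arc appears.
- At a horizontal side in $\partial^-$ with zero, one or two $300^\circ$ corners, we get respectively a new component with two arcs, one new arc, or a merger of two components.

So the dimension grows by one at each horizontal side, and changes nowhere else. ∎

Take $\theta=3/10$. The points with $|\mathbf a|=-1$ label the up-pointing unit triangles $\{X_i\ge a_i\}$. Those with $|\mathbf a|=-2$ label the down-pointing ones $\{X_i\le a_i+1\}$. The set $T_{\mathbf a}$ is the intersection of $R$ with an up-pointing triangle that has the same center and has side $0.1$ or $1.1$, respectively.

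In both cases $\mathcal H^1(T_{\mathbf a})=0$. Moreover, $\mathcal H^0(T_{\mathbf a})$ is $\mathbb Q$ if the unit triangle belongs to $R$, and is $0$ otherwise. For adjacent triangles of $R$, the restriction from $T_{\mathbf a}$ to $T_{\mathbf a+\epsilon_i}$ is the identity of $\mathbb Q$.

The dual space $Y=V^*$ consists of the linear combinations of arcs with coefficient sum zero. Let $Y(Z)$ be the span of the differences of arcs that are joined by a path in $Z$. Then $Y(P_i)=F_i^\perp$ and $Y(P_i\cap P_j)=Y(P_i)\cap Y(P_j)$.

**Lemma 4.2.** *An endomorphism of $V$ that preserves all the $F_i^a$ is a scalar.*

*Proof.* By (4.1), such an endomorphism acts on each $\mathcal H^0(T_{\mathbf a})$. As $R$ is connected, it acts on all of them by the same scalar. Subtract this scalar and let $\varphi$ be the transpose of the result. Choose vectors $\tilde\varphi(\delta)\in Y$, one for each arc, with $\varphi(\delta-\delta')=\tilde\varphi(\delta)-\tilde\varphi(\delta')$.

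Let $|\mathbf a|\in\{-1,-2\}$ and $p\in T_{\mathbf a}$. Put $Z_k=P_i\cap P_j$ for $\{i,j,k\}=\{1,2,3\}$, and choose an arc $\delta_k$ joined to $p$ within $Z_k$. By (4.1), the dual of $\mathcal H^0(T_{\mathbf a})$ is the space of triples in $\bigoplus Y(P_i)$ with sum zero, modulo the triples $(z_2-z_3,z_3-z_1,z_1-z_2)$ with $z_k\in Y(Z_k)$. The same sequence shows that $\bigcap Y(P_i)=0$.

Now $\varphi$ acts as zero on this quotient. Applying it to $(\delta_2-\delta_3,\delta_3-\delta_1,\delta_1-\delta_2)$, we find a unique $\psi\in Y$ with

$$\psi-\tilde\varphi(\delta_k)\in Y(Z_k)\qquad(k=1,2,3).$$

The vector $\psi$ depends only on $\mathbf a$ and on the component of $p$ in $T_{\mathbf a}$. By uniqueness, it is unchanged when we pass from $T_{\mathbf a+\epsilon_i}$ to $T_{\mathbf a}$. So it has a single value $\psi_0$ on all triangles of $R$.

Given an arc $\delta$, take a down-pointing triangle just outside $R$ that borders $\delta$. For the component of $T_{\mathbf a}$ along that edge we may choose $\delta_1=\delta_2=\delta_3=\delta$. Hence $\tilde\varphi(\delta)=\psi_0$ for all $\delta$, and $\varphi=0$. ∎

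The orbit of our triple of flags under $GL(V)$ therefore has dimension $d^2-1$. The variety of all triples with the same pattern has dimension $\frac12(3d^2-\sum m_\ell^2)$. This proves the inequality $\sum m_\ell^2\le d^2+2$. It also shows that the orbit is open when $R$ is rigid.

We call any triple of flags *rigid* if it satisfies (2.1) and has only scalar endomorphisms. Since its orbit is open, a rigid triple is in general position.

Given a part $m_i$ of the $i$th composition, let $u_i$ be the sum of the parts before it. Put $p_i=u_i+m_i$ and $w_i=d-p_i$.

**Lemma 4.3.** *For a rigid triple with $d\ge2$, no choice of one part from each composition has both $|u|<d$ and $|p|>2d$. Any two parts from different compositions have sum at most $d$.*

*Proof.* Suppose that both inequalities hold. Then some vector $v\neq0$ lies in the three subspaces of dimensions $p_i$, and some functional $\xi\ne0$ kills the three subspaces of dimensions $u_i$. The rank one map $v\otimes\xi$ preserves the flags, a contradiction.

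If $m_2+m_3>d$, refine the first flag to a complete one. The same argument then applies with $p_1=d-u_2-u_3$ and $u_1=p_1-1$. ∎

## 5. Proof of Theorem 2.2

By general position and (4.1),

$$\dim\mathcal H^0(T_{\mathbf a})=2d-|f|-\sum_{i<j}\max(d-f_i-f_j,0)=\min_i\,\min\bigl(f_i,\ d-f_i,\ |f|-d,\ 2d-|f|\bigr), \tag{5.1}$$

where $f=f(\mathbf a)$. Call $\mathbf a$ *deep* if the right hand side is at least 2. No point with $|\mathbf a|\in\{-1,-2\}$ is deep.

Now let $|\mathbf a|=-3$ and take $\theta$ close to 1. Then $T_{\mathbf a}$ is a small neighborhood of a lattice point in $R$, so $\mathcal H^1(T_{\mathbf a})=0$ and (5.1) applies. By monotonicity,

$$|f(\mathbf a)|\ge d\qquad\text{whenever }|\mathbf a|\ge-3. \tag{5.2}$$

Suppose that some $f_i$ takes no value in $[2,d-2]$. Lemma 4.3 excludes the composition $(d)$, so we are in case (a). Otherwise $d\ge4$, and $\{a:2\le f_i(a)\le d-2\}$ is a nonempty interval $[\alpha_i,\beta_i]$ for each $i$.

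We claim that there are no deep points. Reflection in a lattice line reverses all three compositions, exchanges two of them, and replaces $|\mathbf a|$ by $-3-|\mathbf a|$. So it suffices to exclude deep points with $|\mathbf a|\ge0$.

Take such a point with $|\mathbf a|$ minimal. No $\mathbf a-\epsilon_i$ is deep, so $f_i(a_i-1)<f_i(a_i)$ for every $i$. Put $\mathbf b=\mathbf a-(1,1,1)$. If $\mathbf a=\alpha$, then $|f(\mathbf b)|\le3$. If $a_i>\alpha_i$ for some $i$, then $|f(\mathbf a-\epsilon_i)|\le d+1$, and so $|f(\mathbf b)|\le d-1$. Both cases contradict (5.2), which proves the claim.

Along an increasing lattice path from $\alpha$ to $\beta$, each step changes $|f|$ by at most $d-4$. So $|f|$ cannot jump over the interval $[d+2,2d-2]$. Therefore $|f(\alpha)|\ge2d-1$ or $|f(\beta)|\le d+1$. After a reflection we may assume the former.

Choose the parts with $p_i=f_i(\alpha_i)$. Then $u_i\le1$, $w_i\ge2$ and $|w|\le d+1$, so $d\ge5$. Lemma 4.3 gives $|w|=d+e$ with $e\in\{0,1\}$. The inequality $m_j+m_k\le d$ becomes

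$$w_i\le u_j+u_k+e.$$

If $e=1$ and equality holds here, then the part following $m_i$ equals 1. This follows from Lemma 4.3, applied to that part, $m_j$ and $m_k$. Up to order, the remaining possibilities are these.

- $e=0$, $u=(1,1,1)$ and $w=(2,2,2)$. Then $d=6$, and (2.1) forces (b).
- $e=1$, $u=(1,1,0)$, and $w=(2,2,2)$ or $(2,2,3)$. The first two compositions end in $1,1$, and (2.1) forces (c).
- $e=1$, $u=(1,1,1)$ and all $w_i\in\{2,3\}$. Then $\sum m_\ell^2$ is largest when each composition ends in a 2. It equals $d^2+2$ in that case, which gives (d). ∎

A *reduction* of a pattern is a choice of one part from each composition, called the *pivots*, such that

$$|p|=2d\qquad\text{and}\qquad k:=m_1+m_2+m_3-d>0.$$

Equivalently, $|w|=d$ and $|u|=d-k<d$. For a rigid triple we have $m_i\ge k$ by Lemma 4.3. Subtracting $k$ from each pivot and deleting zeros gives the *reduced pattern*. It satisfies (2.1) with $d'=d-k$.

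**Lemma 5.1.** *Consider a reduction of a rigid triple. Let $U_i\subset F_i^\circ$ be the members of the $i$th flag of dimensions $u_i$ and $p_i$. Then $V\cong\bigoplus V/F_i^\circ$, the sum $V'=U_1+U_2+U_3$ is direct, and $V'$ maps onto each $V/F_i^\circ$. The flags induced on $V'$ form a rigid triple with the reduced pattern.*

*Proof.* The first three claims follow from general position, because $\dim V'\ge w_i$. The last two of them define an open set of triples. On this set, the induced triple has the reduced pattern and depends continuously on the original.

Every triple with the reduced pattern and with independent $U_i$ arises in this way, as we see by adding $\mathbb Q^k$ at the pivot steps. So the dense orbit is sent to a dense orbit. By (2.1), its stabilizer consists of the scalars. ∎

**Lemma 5.2.** *After a reflection in a lattice line if necessary, the pattern of a rigid polygon can be brought to $d=1$ by successive reductions.*

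*Proof.* Suppose that the first composition is $(d-1,1)$, $(1,d-1)$ or $(1,d-2,1)$. Let $m_1$ be its part $d-1$ or $d-2$. After exchanging the other two compositions if necessary, the second has a part with $m_1+m_2\ge d$. In the case $(1,d-2,1)$ this follows from (2.1). In the other two cases we take its first part.

Then $j=2d-p_1-p_2$ lies in $[1,d]$. Choose the part of the third composition with $u_3<j\le p_3$. We get $|p|\ge2d$ and $|u|\le2d-1-m_1-m_2<d$. By Lemma 4.3 this is a reduction. The reduced pattern has $d'=1$ or is again of one of the three forms above, so we can continue.

Each of the other patterns reaches one of these forms in a single step:

- for (b), take $p=(4,4,4)$;
- for the two patterns in (c), take $p=(3,4,3)$ and $p=(4,5,3)$, respectively;
- for (d), reverse the pattern, put a four-part composition last if there is one, and take $p=(d-1,d-1,2)$. ∎

## 6. A recurrence for the tiling generating function

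Let $\Lambda=\mathbb Q[q,q^{-1}]$, and write $\doteq$ for equality up to a unit of $\Lambda$. For $a\in\mathbb Z$ define $(z)_a$ by $(z)_0=1$ and $(z)_{a+1}=(1-zq^a)(z)_a$. Put

$$\mathrm H(n)=\prod_{j=0}^{n-1}(q)_j,\qquad \mathcal R=\bigcup_a\,(z)_a\,\Lambda[z,z^{-1}].$$

Given an integer $n$, every element of $\mathcal R$ has three expansions, in terms of the functions

$$g_1^a=z^a,\qquad g_2^a=z^{n-1-a},\qquad g_3^a=(z)_a\qquad(a\in\mathbb Z).$$

These are its Laurent series at $0$, its Laurent series at $\infty$, and its Newton series. We call $a$ the *level*. Let $\mathcal R_i^a$ consist of the elements whose $i$th expansion has only terms of level at least $a$. For $n\ge0$, let $G_n$ be the module of polynomials of degree less than $n$. Then $\mathcal R$ is the direct sum of $G_n$ and the free module on the $g_i^a$ with $a<0$.

A *weighted triple* consists of three flags in a space $V$, an integer $n$, and integers $\lambda_\ell$ attached to the steps $\ell$ of the flags, weakly increasing along each flag. Let $F_i^a$ be the member of the $i$th flag made up of the steps with $\lambda_\ell\le a$, and put $W_i^a=V/F_i^a$. Consider the map

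$$\Gamma:\ V\otimes\mathcal R\longrightarrow\bigoplus_i\ (V\otimes\mathcal R)\Big/\sum_aF_i^a\otimes\mathcal R_i^a\ \cong\ \bigoplus_{i,a}W_i^a\otimes\Lambda .$$

The weighted triple is *nondegenerate* if $\Gamma$ is injective and has a torsion cokernel. In that case let $\tau$ be the order of the cokernel, that is, the determinant of any square presentation matrix.

Nothing changes if we add 1 to $n$ and to all weights of one flag. For the three flags, this is seen by applying the automorphisms $g\mapsto zg$, $g\mapsto g$ and $g\mapsto(1-z)g(qz)$ of $\mathcal R$, respectively.

A polygon gives a weighted triple with $n=0$, in which $\lambda_\ell$ is the value of $X_i$ on $\ell$.

**Proposition 6.1.** *The weighted triple of a polygon that can be tiled is nondegenerate, and $\tau\doteq M_q(R)$.*

*Proof.* Add constants to the $X_i$ so that $X_i\ge1$ on $R$, and let $n$ be their new sum. Then $F_i^a=0$ for $a\le0$, so we may restrict $\Gamma$ to $V\otimes G_n$ and to the levels $a\ge0$.

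Let $\Delta_r=\{\mathbf a\in\mathbb Z_{\ge0}^3:|\mathbf a|=r\}$. The map $[\mathbf a]\mapsto z^{a_1}(z)_{a_3}$ gives an exact sequence

$$0\to\Lambda[\Delta_{n-2}]\xrightarrow{\ \mathsf K\ }\Lambda[\Delta_{n-1}]\to G_n\to0,\qquad \mathsf K[\mathbf a]=q^{a_3}[\mathbf a+\epsilon_1]-[\mathbf a+\epsilon_2]+[\mathbf a+\epsilon_3].$$

In the same way, the basis elements with $a_i\ge a$ resolve $G_n\cap\mathcal R_i^a$. By the snake lemma, $\Gamma$ has the same kernel and cokernel as

$$\mathsf K:\bigoplus_{\Delta_{n-2}}C_{\mathbf a}\otimes\Lambda\to\bigoplus_{\Delta_{n-1}}C_{\mathbf a}\otimes\Lambda .$$

Now use (4.1). The quotient $V/(F_i+F_j)$ vanishes on $\Delta_{n-1}$ when the third coordinate $a_k$ is zero. So on these quotients $\mathsf K$ is square and triangular. Its diagonal entries come from $\epsilon_k$ and are units.

What remains is the action of $\mathsf K$ on the spaces $\mathcal H^0(T_{\mathbf a})$. This is a Kasteleyn matrix of $R$, in which adding a cube multiplies the weight of a tiling by $q$. Its determinant is therefore $\doteq M_q(R)$. ∎

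**Proposition 6.2.** *Consider a reduction of a nondegenerate rigid weighted triple. Shift the weights so that the three pivots have weight $0$, and write $n=s$. On the triple in $V'$ from Lemma 5.1, give the pivots weight $0$, give every other step $\ell$ the weight $\lambda_\ell-s$, and put $n'=-s$. Then $s\ge0$, we obtain a nondegenerate weighted triple, and*

$$\tau\doteq\tau'\ \mathrm H(s)^k\prod_{\ell\text{ not a pivot}}\left(\frac{\mathrm H(|\lambda_\ell-s|)}{\mathrm H(|\lambda_\ell|)}\right)^{m_\ell}. \tag{6.1}$$

*Proof.* We have $F_i^a\subseteq V'$ for $a<0$. So the cokernel of $\Gamma$ maps onto the tensor product of $V/V'$ with the cokernel of $\mathcal R\to\bigoplus\mathcal R/\mathcal R_i^0$. The latter has rank $-s$ if $s<0$. Hence $s\ge0$.

Suppose next that $s>0$ and that $F_1^{s-1}$ is larger than $F_1^\circ$. Then $F_1^{s-1}\cap F_2^\circ\cap F_3^\circ$ contains some $v\ne0$, and $v\otimes g_1^{s-1}$ lies in the kernel of $\Gamma$. This is impossible, and the same holds for the other two flags. So all steps after a pivot have weight at least $s$, and the new weights are weakly increasing.

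*A matrix for $\tau$.* The part of $\Gamma$ from $V\otimes G_s$ to the levels $0,\dots,s-1$ is an isomorphism, because $V\cong\bigoplus V/F_i^\circ$. Also, $V\otimes G_s$ has no terms at other levels. Eliminating this block and the negative levels leaves a map

$$M:\ \bigoplus_{i,\ a<0}F_i^a\otimes\Lambda g_i^a\longrightarrow\bigoplus_{j,\ b\ge s}W_j^b\otimes\Lambda,\qquad\text{with }\tau\doteq\det M .$$

*A matrix for $\tau'$.* In this paragraph, levels are taken with respect to $n'=-s$. The module $\mathcal R$ is the direct sum of $\mathcal G=z^{-s}(z)_{-s}G_{2s}$ and the free module on the $g_i^a$ with $a<-s$. These $g_i^a$ have no terms at the levels $-s,\dots,-1$.

At these levels the $j$th flag equals $U_j$. So $\Gamma'$ sends an element of $U_i\otimes\mathcal G$ to its terms of these levels in the two expansions $j\ne i$. This map is an isomorphism, because the extreme coefficients of $(zq^{-s})_s$ are units. Eliminating this block and the levels below $-s$ leaves a map $M'$.

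Since $V'$ maps onto each $V/F_j^\circ$, the map $M'$ has the same source and target as $M$, with all levels lowered by $s$.

*Comparison.* Let $\nabla g(z)=(g(z/q)-g(z))/z$, and put $[a]_s=\prod_{j=0}^{s-1}(1-q^{a-j})$. The operator $\nabla^s$ acts termwise on all three expansions. It sends $g_i^a$, taken with $n=s$, to a unit times $[a]_s\,g_i^{a-s}$, taken with $n=-s$. Therefore

$$\det M\ \prod_{j,\ b\ge s}[b]_s^{\dim W_j^b}\ \doteq\ \det M'\prod_{i,\ a<0}[a]_s^{\dim F_i^a}.$$

A step after a pivot contributes $\bigl(\mathrm H(\lambda_\ell)/\mathrm H(s)\mathrm H(\lambda_\ell-s)\bigr)^{m_\ell}$ to the product on the left. A step before a pivot contributes $\bigl(\mathrm H(s-\lambda_\ell)/\mathrm H(s)\mathrm H(-\lambda_\ell)\bigr)^{m_\ell}$ to the product on the right. Since $|w|-|u|=k$, this is (6.1). ∎

When $d=1$, shift all three weights to $0$. Nondegeneracy then forces $n=0$, and $\tau\doteq1$.

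## 7. Hook lengths as a trace

In this section $R$ is any polygon with a fixed tiling. We work over $\mathbb C$, and we let $q\neq0$ be a complex number that is not a root of unity.

Let $K$ be a half determined by a ribbon, and let $\delta(K)$ be the foot of that ribbon. Define $r_K:\partial^+\to\partial^+$ to fix the points of $K$ and to send all other points to $\delta(K)$. This map sends arcs into arcs, so it induces a projection $E_K$ of $Y$.

The projections for the two halves of one ribbon add up to 1. Halves with disjoint interiors give projections with product 0. Hence the projections of ribbons that do not cross commute.

By (R2), the ribbons of a given family that cross a given ribbon all have their feet on the same side of it. This gives the following property.

**(R3)** For each half $K$ and each family, either all projections of that family preserve the image of $E_K$, or all of them preserve its kernel.

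The ribbons of family $i$ cut $R$ into pieces $v$, which are the vertices of a tree. The function $x_i$ is constant on the lattice points of each piece. The operators $E_v=\prod_{K\supseteq v}E_K$, with $K$ ranging over the halves of family $i$, are mutually annihilating projections with sum 1. Define

$$D_i=\sum_vq^{x_i(v)}E_v,\qquad A_1=D_2D_3^{-1},\qquad A_2=D_3D_1^{-1},\qquad A_3=D_1D_2^{-1}.$$

Then $A_1A_2A_3=1$. The product in the other cyclic order detects the hooks.

**Theorem 7.1.** *For every polygon that can be tiled,*

$$\operatorname{tr}(A_1A_3A_2)=d+\sum_{c\in B(R)}\Bigl((1-q)^3q^{h^*(c)-1}+(1-q^{-1})^3q^{1-h^*(c)}\Bigr). \tag{7.1}$$

We first compute the trace of a product of six projections. Let $K_1,\dots,K_6$ be halves determined by ribbons $\gamma_1,\dots,\gamma_6$ of the families $1,3,2,1,3,2$, with indices modulo 6. Assume that $K_j$ and $K_{j+3}$ have disjoint interiors. If they are the two halves of one ribbon, we separate them by replacing the midline with two nearby parallel curves. This does not change the projections.

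Give $K_j$ the sign $\sigma_j=+$ if it is an upper half, and $\sigma_j=-$ otherwise. Write $\delta_j=\delta(K_j)$ and $E_j=E_{K_j}$.

**Lemma 7.2.** *The trace of $E_6\cdots E_1$ is $-1$ if all three of the following hold, and is $0$ otherwise:*

1. *each $\gamma_j$ crosses $\gamma_{j+1}$;*
2. *the signs alternate;*
3. *the three ribbons with sign $-$ cross pairwise.*

*Proof.* Suppose that some $\gamma_j$ crosses neither of the two given ribbons of another family. By (R3), all six factors are then block triangular, in the same sense, with respect to the image and kernel of $E_j$. One diagonal block is killed by $E_j$ and the other by $E_{j+3}$. So the trace is zero.

If $\gamma_j$ and $\gamma_{j+1}$ do not cross, then either one of them lies in the half chosen for the other, or $K_j\cap K_{j+1}=\emptyset$. The first case has just been treated, and in the second $E_{j+1}E_j=0$. So we may assume condition 1.

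The trace on $Y$ is one less than the number of arcs that $r=r_{K_6}\cdots r_{K_1}$ maps into themselves. The map $r$ is constant on each arc. Indeed, an arc is either collapsed at some step, or is retracted successively onto subintervals of itself, two of which are disjoint. So the trace is the number of fixed points of $r$ minus one.

A point that arrives at $\delta_j$ at step $j$ stays there until the first step $\nu(j)>j$ with $\delta_j\notin K_{\nu(j)}$. We determine $\nu(j)$.

- By (R2), $\delta_j\in K_{j+1}$ exactly when $\sigma_{j+1}=+$.
- If $\gamma_j$ crosses $\gamma_{j+2}$, then $\delta_j\in K_{j+2}$ exactly when $\sigma_{j+2}=-$, again by (R2).
- If $\gamma_j$ does not cross $\gamma_{j+2}$, then $\delta_j\notin K_{j+2}$, because $\gamma_j$ meets the disjoint half $K_{j-1}$.
- Always $\delta_j\notin K_{j+3}$.

Hence

$$\nu(j)=\begin{cases}j+1&\text{if }\sigma_{j+1}=-,\\ j+3&\text{if }\sigma_{j+1}=+,\ \sigma_{j+2}=-,\text{ and }\gamma_j\text{ crosses }\gamma_{j+2},\\ j+2&\text{otherwise.}\end{cases}$$

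The fixed points of $r$ correspond to the cycles of $\nu$ on $\mathbb Z/6$ whose total advance is 6. There are four cases.

*Case 1: $\sigma_j=\sigma_{j+1}=-$ for some $j$.* Every orbit of $\nu$ visits $j+1$ in each round. So there is exactly one fixed point, and the trace is zero.

*Case 2: four consecutive signs are $+,+,-,+$.* We show that this cannot happen. Number these signs $2,3,4,5$. Orient the boundary clockwise, so that an upper half ends at its foot and a lower half begins at its foot. Let $l_j$ be the first boundary point of $K_j$.

Since $\delta_2\in K_3$, the boundary points of $K_2\setminus K_3$ form the interval $[l_2,l_3)$. Since $\delta_3\notin K_4$, we have $l_3\in K_4$. The point $l_4=\delta_4$ lies in $K_5$, hence not in $K_2$. So $K_4$ contains $[l_2,l_3]$. But $\delta_1\in K_2\setminus K_3$, so $\delta_1\in K_4$. This contradicts $K_1\cap K_4=\emptyset$.

*Case 3: all signs are $+$.* This cannot happen either. If $\gamma_j$ crossed $\gamma_{j+2}$, then $\delta_{j+2}$ would lie in both $K_j$ and $K_{j+3}$. So only consecutive ribbons cross. They enclose a curvilinear hexagon with convex corners, which lies in all six lower halves.

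Traverse this hexagon counterclockwise. Along a ribbon of family $i$, the outer normal is within $30^\circ$ of $e_i$. At each corner, the lifted argument of $e_i$ therefore increases by an angle strictly between $-60^\circ$ and $240^\circ$. This angle is $\pm120^\circ$ modulo $360^\circ$, so it equals $120^\circ$. The total turning would be $720^\circ$, which is impossible for a simple closed curve.

*Case 4: the signs alternate.* From a position $j$ with sign $-$, the next such position on the orbit is $j+4$ if $\gamma_j$ crosses $\gamma_{j+2}$, and $j+2$ otherwise. If all three pairs cross, the only cycle has advance 12, and the trace is $-1$. Otherwise there is exactly one cycle, its advance is 6, and the trace is 0. ∎

*Proof of Theorem 7.1.* We have

$$A_1A_3A_2=D_2D_3^{-1}D_1D_2^{-1}D_3D_1^{-1},$$

so the trace is linear in each of the tensors $D_i\otimes D_i^{-1}$.

Along a path in the tree of family $i$, each ribbon multiplies $q^{x_i}$ by a factor $q_t\in\{q,q^{-1}\}$. Expand $\prod q_t=\prod(1+(q_t-1))$, and group the terms by the first and last ribbons that they use. This gives

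$$D_i\otimes D_i^{-1}=1\otimes1+\sum_{K,K'}\omega(K,K')\,E_K\otimes E_{K'},$$

where the sum is over ordered pairs of halves of family $i$ with disjoint interiors. Here $q_0,\dots,q_l$ are the factors met in going from $K'$ to $K$, and

$$\omega=q_0-1\ \text{ if }l=0,\qquad \omega=(q_0-1)\,q_1\cdots q_{l-1}\,(q_l-1)\ \text{ if }l>0.$$

The term with three factors $1\otimes1$ contributes $d$. The terms with one or two such factors have trace zero, by the triangularity argument that opens the proof of Lemma 7.2.

By Lemmas 7.2 and 3.1, each remaining nonzero term is specified by the following data:

- a cube $c$, whose three ribbons supply the lower halves;
- in each direction, a cube in the row of $c$ that equals $c$ or lies beyond it, whose ribbon supplies the upper half;
- a choice of whether the upper halves occupy the three positions of the $D_i$ or those of the $D_i^{-1}$.

Suppose that $l$ cubes lie beyond $c$ in a given row. For the first choice, the weights $\omega$ along this row add up to

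$$(q-1)+\sum_{t=1}^l(q-1)^2q^{t-1}=(q-1)q^l.$$

So $c$ contributes $-(q-1)^3q^{h^*(c)-1}$. The second choice gives the same expression with $q^{-1}$ in place of $q$. ∎

**Lemma 7.3.** *The operator $A_i$ is diagonalizable. Its eigenvalues are the numbers $q^{\lambda_\ell}$, with multiplicities $m_\ell$, for the lines $\ell$ parallel to $e_i$. Only scalars commute with all of $A_1,A_2,A_3$.*

*Proof.* Take $i=1$, and put $Y^t=Y(P_1^{t-1})$. This space is spanned by the differences $y=[Q]-[P]$ of the arcs containing the ends $P,Q$ of a path that runs along edges of the tiling within $\{X_1\ge t\}$. By the definition of $D_j$,

$$D_jy=q^{x_j(Q)}[Q]-q^{x_j(P)}[P]-\sum_e\Delta_e(q^{x_j})\,[\delta_e].$$

The sum is over the edges $e$ of the path that are parallel to $e_j$. The symbol $\Delta_e$ denotes the increment along $e$, and $\delta_e$ is the foot of the ribbon through $e$.

For $j=2,3$, property (R1) shows that $\delta_e$ is joined to $e$ within $\{X_1>t\}$. So $D_2$ and $D_3$ preserve $Y^t$.

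Cut the path at its vertices on the line $X_1=t$, where $q^{x_2}=q^tq^{x_3}$. Each resulting piece contributes to $(D_2-q^tD_3)y$ a combination of arcs that meet a single component of $\{X_1>t\}$, and its coefficients sum to zero. Hence $(A_1-q^t)Y^t\subseteq Y^{t+1}$.

The numbers $q^t$ are distinct, so Lemma 4.1 gives the first two claims. The spaces $Y^t$ are sums of eigenspaces, so the last claim follows from Lemma 4.2. ∎

## 8. Proof of Theorem 2.1

Write $\langle t\rangle=t+t^{-1}-2$. For operators on a space of dimension $d$ with $B_1B_2B_3=\kappa$, a nonzero scalar, put

$$\Theta=\kappa^{-1}\operatorname{tr}(B_1B_3B_2)-d.$$

Rescaling the $B_i$ does not change $\Theta$.

**Lemma 8.1.** *Let the $B_i$ be diagonalizable, with eigenvalues $t_\ell$ of multiplicities $m_\ell$. Fix a reduction of this pattern with $d'\ge1$, and suppose that $t_\ell=1$ at the pivots. Assume that $\kappa\ne1$, and that $t_\ell\ne1,\kappa$ for all other $\ell$. Then there are diagonalizable operators $B_i'$ with the reduced pattern and with product $\kappa^{-1}$. Their eigenvalues are $1$ at the pivots and $t_\ell/\kappa$ elsewhere, and*

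$$\Theta=\Theta'-k\langle\kappa\rangle-\sum_{\ell\text{ not a pivot}}m_\ell\bigl(\langle t_\ell/\kappa\rangle-\langle t_\ell\rangle\bigr). \tag{8.1}$$

*Proof.* Factor $B_i-1=a_ib_i$ through a space of dimension $d-m_i$. Let $a$ be the row of the $a_i$ and $b$ the column of the $b_i$. Put $N=ba=(N_{ij})$, and let $N_+$ be the strictly upper triangular block part of $N$.

Expanding the product gives $B_1B_2B_3=1+a(1-N_+)^{-1}b$. So $Z=1+(1-N_+)^{-1}N$ is diagonalizable, with eigenvalues $\kappa$ and $1$ of multiplicities $d$ and $d'$.

Put $N'=(1-N_+)(Z/\kappa-1)$. Then

$$N'_{ij}=N_{ij}\ \ (i<j),\qquad 1+N'_{ii}=\kappa^{-1}(1+N_{ii}),\qquad N'_{ij}=\kappa^{-1}N_{ij}\ \ (i>j).$$

The matrix $N'$ has rank $d'$, so we can factor $N'=b'a'$ through a space of dimension $d'$. From $(Z/\kappa-1)^2=(\kappa^{-1}-1)(Z/\kappa-1)$ we get $a'(1-N_+)^{-1}b'=\kappa^{-1}-1$. So the operators $B_i'=1+a_i'b_i'$ have product $\kappa^{-1}$. Each $N'_{ii}$ is invertible and diagonalizable, so each $B_i'$ is diagonalizable with the stated eigenvalues.

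Let $\rho=\operatorname{tr}(N_{12}N_{23}N_{31})$ and $\rho^*=\operatorname{tr}(N_{13}N_{32}N_{21})$. Then

$$\Theta=\frac{\rho^*-\rho}{\kappa},\qquad \Theta'=\kappa\Bigl(\frac{\rho^*}{\kappa^2}-\frac{\rho}{\kappa}\Bigr),$$

and so $\Theta-\Theta'=(1-\kappa^{-1})\rho$. Finally,

$$\rho=\operatorname{tr}\prod_i(B_i-1)=(\kappa-1)d+\sum_i\operatorname{tr}(B_i-\kappa B_i^{-1})=k(1-\kappa)+\sum_{\ell\text{ not a pivot}}m_\ell\Bigl(t_\ell-\frac{\kappa}{t_\ell}\Bigr).$$

Multiplying by $1-\kappa^{-1}$ gives (8.1). ∎

Now let $R$ be rigid. A reflection in a lattice line only exchanges two coordinates of the solid, so it preserves all three expressions in (2.2). By Lemma 5.2 we may therefore fix a sequence of reductions that ends at $d=1$, where $\Theta=0$.

Consider the parameters $(t_\ell,\kappa)$ with $\prod t_\ell^{m_\ell}=\kappa^d$. They form a connected torus, since every pattern in our sequence has a part equal to 1. Each reduction maps this torus onto the next one. The hypotheses of Lemma 8.1 exclude only a proper closed subset. So for generic parameters, iterating (8.1) expresses $\Theta$ as a fixed Laurent polynomial in the parameters.

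This expression is also valid for the operators $A_i$. By Lemma 7.3, only scalars commute with all three of them. So the map $(g_1,g_2,g_3)\mapsto\prod g_iA_ig_i^{-1}$ is a submersion to $SL_d$ at the identity. By the implicit function theorem, the triple deforms to one with generic parameters, and we can pass to the limit.

Set $t_\ell=q^{\lambda_\ell}$ and $\kappa=q^s$. Then the parameters change in the same way in Lemma 8.1 as in Proposition 6.2. Moreover, each factor $\mathrm H(|j|)$ in (6.1) corresponds to a term $-\langle q^j\rangle$ in (8.1). So there are integers $c_j$ with

$$M_q(R)\doteq\prod_{j\ge1}\mathrm H(j)^{c_j},\qquad \operatorname{tr}(A_1A_3A_2)-d=-\sum_{j\ge1}c_j\langle q^j\rangle .$$

Compare the positive powers of $q$ in the second identity with those in (7.1). Up to a constant term,

$$\sum_jc_jq^j=\sum_c\bigl(q^{h+2}-3q^{h+1}+3q^h-q^{h-1}\bigr),\qquad h=h^*(c).$$

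Since $\mathrm H(0)=1$, it follows that

$$M_q(R)\doteq\prod_c\frac{\mathrm H(h+2)\,\mathrm H(h)^3}{\mathrm H(h+1)^3\,\mathrm H(h-1)}=\prod_c\frac{1-q^{h^*(c)+1}}{1-q^{h^*(c)}}.$$

Both sides have constant term 1, so they are equal.

In particular, $M_q(R)$ is palindromic of degree $|B(R)|$. Rotating $R$ by $180^\circ$ gives another rigid polygon. It replaces each stack by its complement, and it exchanges $h$ and $h^*$. Applying what we have proved to the rotated polygon gives the other equality in (2.2). ∎

## 9. A conjecture on two slits

Conjecture 1 of [CL] concerns the regions $P_{x,y,z,t}$ of that paper with $x=t$ and $x+y=z=N$. The two ferns consist of unit lobes and have even lengths $a$ and $b$. The ambient hexagon is regular, of side $S=N+(a+b)/2$.

Let $S\to\infty$ with $(a+b)/S\to p$ and $x/S\to\eta$. Put $\nu=1-p/2$, so that $0<\eta\le\nu$. The conjecture asserts that, for fixed $p$ and $\eta$, the number of tilings is greatest when $a/b\to1$.

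**Proposition 9.1.** *The conjecture holds for $\eta\ge\nu/2$ and fails for $\eta<\nu^2/(1+\nu)$. For $\eta\le\nu^2/2$, slits of equal length asymptotically minimize the number of tilings.*

*Proof.* Fix $N$, $x$ and $a+b$. By [CL, Theorem 2.1], the number of tilings is proportional to

$$\Delta(U)\,\Delta(D)\prod_{j=x}^{N-1}(a+j)!\,(b+j)!.$$

Here $\Delta$ denotes the Vandermonde product. The sets $U$ and $D$ record the positions of the up-pointing and down-pointing lobes, and $D$ also contains the first and the last $x$ positions on the axis. Each set has density $\frac12$ along the two ferns, which are $2N-x$ apart.

Let $a/S\to\alpha$, and put $\phi(u)=\frac12u^2\log u-\frac34u^2$. Replacing sums by integrals, we find that the logarithm of the count is $S^2\bigl(g(\alpha)+g(p-\alpha)+o(1)\bigr)$ plus a term independent of $a$, where

$$g(\alpha)=\phi(\alpha+\nu)-\tfrac12\phi(\alpha+\eta)-\tfrac12\phi(\alpha+2\nu).$$

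Since $\phi''=\log$, the sign of $g''(\alpha)$ is that of $\nu^2-\eta(\alpha+2\nu)$.

The symmetric function $g(\alpha)+g(p-\alpha)$ is therefore strictly concave if $\eta\ge\nu/2$. It has a strict local minimum at $p/2$ if $\eta<\nu^2/(1+\nu)$. It is strictly convex if $\eta\le\nu^2/2$. ∎

## 10. Some open problems

Small regions can satisfy (2.2) by coincidence, so a converse is best phrased in terms of dilations.

**Conjecture 10.1.** Let $R$ be a polygon in which every lozenge position is used by some tiling. If (2.2) holds for every integer dilate of $R$, then $R$ is rigid.

Theorem 2.1 says that two sets have the same generating function. The first consists of the pairs of a stack and a labeling of the cubes by integers $0\le n_c<h(c)$. The second consists of the labelings by integers $0\le n_c\le h(c)$.

**Open Problem 10.2.** Find a weight preserving bijection between these two sets.
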